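\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbf B}
\newcommand{\hh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent\textit{\textbf{Step #1.} #2}\ }

\begin{document}
\title[Hamiltonian stationary Lagrangians with curvature in $L^p$]
{Compactness and partial regularity of Hamiltonian stationary Lagrangian submanifolds with curvature bounded in $L^p$, $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

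\begin{abstract}
We consider immersed Hamiltonian stationary Lagrangian submanifolds of $\C^n$, $n\ge3$, with uniform bounds on the volume, on the mean curvature in $L^n$, and on the second fundamental form in $L^p$ for some $p>2$. We prove that any sequence of them subconverges, without loss of curvature in $L^q$ for $q<p$, to a Hamiltonian stationary varifold that is embedded and real analytic outside a closed set of Hausdorff dimension at most $n-1$. No assumption is made on the multiplicity. This replaces the exponent $p=n$ in the compactness theorem of Chen and Warren by a range independent of the dimension. The dimension bound and the exponent for the mean curvature are optimal.
\end{abstract}
\maketitle

\section{Introduction}

Compactness theorems for critical points of the volume functional usually rest on $\eps$-regularity, following Choi and Schoen \cite{CS}. In dimension $n$ this requires a bound on the second fundamental form $A$ in $L^n$, and a sequence can then degenerate only at finitely many points. For $p<n$ there is no such $\eps$-regularity, since $\int|A|^p\to0$ along a shrinking Lawlor neck \cite{La}. An $L^p$ bound therefore puts no limit on the number of necks joining nearby sheets, and smoothness of the limit needs a different explanation.

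A Lagrangian submanifold of $\C^n$ is \emph{Hamiltonian stationary} if its volume is critical along the vector fields $JDf$, with $f$ compactly supported \cite{Oh}. Its mean curvature is $H=J\nabla\theta$, where $\theta$ is the Lagrangian phase \cite{HL}, and the condition says that $\theta$ is harmonic. For a gradient graph $\Gamma_u=\{(x,Du(x))\}$ this is the fourth order equation
\begin{equation}\label{hs}
\Delta_g\theta_u=0,\qquad \theta_u=\tr\arctan D^2u,\qquad g=I+(D^2u)^2 .
\end{equation}
A Lagrangian integral varifold $V$ with generalized mean curvature is called Hamiltonian stationary if $\delta V(JDf)=0$ for all such $f$.

Chen and Warren \cite[Theorem 1.1]{CW2} studied closed connected Hamiltonian stationary Lagrangians through the origin with bounded volume and bounded $\int|A|^n$. They proved that a subsequence converges either to a point or, smoothly away from a finite set, to a Hamiltonian stationary varifold with connected support. Chen and Ma obtained bubble tree convergence for surfaces \cite{CM1} and extended the theorem, under the same bounds, to compact symplectic manifolds \cite{CM2}. Without a bound on $A$, Ding \cite{Di} proved compactness for currents with bounded single-valued harmonic phase, and regularity at points of density one. Bhattacharya, Orriols and Skorobogatova \cite{BOS} proved sharp partial regularity for single-valued Lipschitz graphs. These last two results do not give regularity where the multiplicity exceeds one.

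In this paper we keep the scale-invariant bound only for the mean curvature, and allow any exponent above $2$ for $A$.

\begin{theorem}\label{main}
Let $n\ge3$ and $p>2$. Suppose that $L_i$ are Hamiltonian stationary Lagrangian submanifolds, properly immersed in an open set $U\subset\C^n$, with
\begin{equation}\label{bounds}
\sup_i\int_{L_i}\big(1+|H_i|^n+|A_i|^p\big)\,d\mu_i<\infty .
\end{equation}
Then a subsequence converges to a Hamiltonian stationary Lagrangian integral varifold $V$ in $U$. There is a relatively closed set $S\subset U$ of Hausdorff dimension at most $n-1$ such that the following hold.
\begin{enumerate}
\item In $U\setminus S$, the varifold $V$ is an embedded real analytic Hamiltonian stationary Lagrangian submanifold with locally constant integer multiplicity.
\item As Radon measures on all of $U$, we have $|A_i|^q\mu_i\to|A|^q\mu_V$ for $0<q<p$, and $|H_i|^q\mu_i\to|H|^q\mu_V$ for $0<q<n$.
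\item Near each point of $U\setminus S$ where the multiplicity is one, the convergence is in $C^k$ for every $k$.
\end{enumerate}
If $U=\C^n$ and the $L_i$ are closed, connected and contain $0$, then they lie in a fixed ball. In this case the subsequence can be chosen to converge in Hausdorff distance either to a point or to $\spt V$, which is then connected.
\end{theorem}

For $p=n$, condition \eqref{bounds} is the hypothesis of \cite{CW2}, where the stronger conclusion recalled above is obtained. The new range is $2<p<n$. In this range, by the Gauss equation, the bound on $A$ can be replaced by a bound on the scalar curvature in $L^{p/2}$. Thus any exponent greater than $1$ for the scalar curvature suffices, in place of $n/2$.

Assertion (1) is the analogue of the codimension one bound for the singular set of a stationary integral varifold, recently proved in \cite{OA}. We do not use that theorem, and our limits are not stationary. The following examples show what can be expected under \eqref{bounds}. The first two come from Mironov's construction \cite{Mi}.

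\begin{enumerate}
\item[(a)] \emph{For $p<n$ the limit need not be immersed outside a finite set.} Let $3\le m<n$, and let $(\lambda_k)=(1,\dots,1,1-m,0,\dots,0)$ have $m$ nonzero entries. For small $c>0$ put
\[
L_c=\Big\{\big(e^{\sqrt{-1}(t+\lambda_ks)}\xi_k\big)_{k=1}^n:\ s,t\in\R,\ \xi\in\mathbb S^{n-1},\ \sum\lambda_k\xi_k^2=c\Big\}.
\]
This is a closed connected Hamiltonian stationary immersion with phase $nt+\text{const}$. With $w=\sum\lambda_k^2\xi_k^2\ge c$, we have $|H|^2=n^2w/(w-c^2)\le n^2/(1-c)$. Moreover $|A|\le Cw^{-1/2}$, and $\{w<r^2\}$ has volume at most $Cr^m$. So \eqref{bounds} holds as $c\to0$, for every $p<m$. Along a set of dimension $n-m$, the limit is modelled on the product of $\R^{n-m}$ with a nonflat cone over $\mathbb S^1\times\mathbb S^{m-2}$. In particular $\int|A|^n$ is unbounded.

\item[(b)] \emph{The dimension $n-1$ is optimal.} The Hamiltonian stationary immersion
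\[
(\alpha,s)\mapsto\big(e^{\sqrt{-1}s}\cos\alpha,\ 2^{-1/2}e^{2\sqrt{-1}s}\sin\alpha\big)
\]
crosses itself along the circle where the first coordinate vanishes. Take its product with $n-2$ circles as a constant sequence.

\item[(c)] \emph{The exponent $n$ for $H$ is optimal in (1).} Let $T$ be the Clifford torus, let $\{z_j\}$ be dense in the unit ball, and let $L_i$ be the disconnected union of the tori $z_j+2^{-j}T$, $j\le i$. The volume and $\int|A|^q$ are bounded for every $q<n$, but the support of the limit contains the unit ball of $\C^n$.

\item[(d)] \emph{Unique continuation fails for general Hamiltonian stationary varifolds.} In $\C$, take the negative real axis with multiplicity two, continued at $0$ by two arcs of curvature $1$ and $-1$ tangent to the axis. The contributions of the arcs to $\int\langle\nabla f,\nabla\theta\rangle$ cancel. So the product with $\R^{n-1}$ is Hamiltonian stationary near $0$ and has bounded curvature, yet it is flat on only one side of a hyperplane. Our proof of unique continuation therefore uses the smooth approximations $L_i$, and not only the limit.
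\end{enumerate}

Two questions remain open. We do not know whether (1) holds for $p\le2$. Our proof uses $p>2$ to control branching in codimension two. Nor do we know whether the smaller set where $V$ fails to be \emph{immersed} has dimension at most $n-p$, as example (a) suggests.

The paper is organized as follows.

In section 2 we show that the phase is uniformly close to a constant if it is close in measure and $H$ is small in $L^n$.

In section 3 we compare a submanifold with a smooth solution of \eqref{hs} at distance $E$ from it. Outside a small set the submanifold splits into single-valued sheets, and each sheet is a Jacobi field up to an error $E^{1+\gamma}$. Superlinear approximation goes back to Almgren \cite{Alm}; see also \cite{DS}. Here the sheets are separated by removing the shadow of the necks cast from a generic point.

In section 4 we prove that sheets which meet on a set of dimension greater than $n-1$, at sufficiently many scales, must coincide. The comparison solution changes from scale to scale, and no center manifold is needed.

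In section 5 we prove Theorem \ref{main}.

\section{Hamiltonian stationary immersions with small mean curvature}

Throughout, $n\ge3$. We write $z=(x,y)=x+\sqrt{-1}y$ and $\pi(z)=x$. Balls in $\R^n$ are denoted by $B_r(x)$ and balls in $\C^n$ by $\BB_r(z)$. An immersed submanifold $L$ is identified with the domain of the immersion. It carries the induced measure $\mu$ and the operators $\nabla$ and $\Delta$, while $D$ is the Euclidean derivative. The phase of an unoriented Lagrangian plane lies in $\R/\pi\mathbb Z$, and $|\theta|$ is its distance to $0$. On a Hamiltonian stationary immersion, $\Delta\theta=0$ \cite[Proposition 2.5]{CW2}.

Let $L$ be properly immersed in an open set containing the balls below. If $\|H\|_{L^n}\le\eps_0$, with $\eps_0=\eps_0(n)$ small, the mean curvature term in the Michael--Simon inequality \cite{MS} can be absorbed. This gives
\begin{equation}\label{sob}
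\|f\|_{L^{2n/(n-2)}}\le C\|\nabla f\|_{L^2}
\end{equation}
for compactly supported Lipschitz functions $f$, and
\begin{equation}\label{lower}
\mu(\BB_r(z))\ge c\,r^n\qquad\text{for }z\in L .
\end{equation}
Without any smallness, the monotonicity formula \cite[\S\S17--18]{Si} gives, for Lipschitz $f\ge0$ and $r<R$,
\begin{equation}\label{mono}
r^{-n}\int_{\BB_r(z)}f\le R^{-n}\int_{\BB_R(z)}f+\int_r^R\rho^{-n}\int_{\BB_\rho(z)}\big(|\nabla f|+f|H|\big)\,d\mu\,d\rho .
\end{equation}
As in the proof of \cite[Proposition 4.4]{CW2}, it also gives
\begin{equation}\label{vol}
\frac{\mu(\BB_r(z))^{1/n}}r\le\frac{\mu(\BB_R(z))^{1/n}}R+\int_r^R\|H\|_{L^n(\BB_\rho(z))}\frac{d\rho}\rho .
\end{equation}

\begin{lemma}\label{phase}
The constant $\eps_0(n)$ can be chosen so that the following holds. Let $L$ be Hamiltonian stationary Lagrangian and properly immersed in $\BB_2$, with $\|H\|_{L^n}\le\eps_0$ and $\mu(\{|\theta|\ge1/20\})\le\eps_0$. Then $|\theta|\le1/10$ on $L\cap\BB_1$.
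\end{lemma}

\begin{proof}
Put $\delta=1/100$ and fix $t\in\R/\pi\mathbb Z$ with $|t|\ge1/10$. The function $s=\theta-t$ is real valued and harmonic on $\{|s|<3\delta\}$, a set of measure at most $\eps_0$. Given $k\in[2\delta,3\delta]$, let $\chi$ be the odd continuous function with slope $(k-\delta)/\delta$ on $[0,\delta]$ and slope $-1$ on $[\delta,k]$, which vanishes on $[k,\infty)$. For a cutoff function $\zeta$ put
\[
I_1=\int_{\{|s|<k\}}\zeta^2|\nabla s|^2,\qquad I_2=\int_{\{|s|<k\}}|\nabla\zeta|^2 .
\]
Testing $\Delta s=0$ with $\zeta^2\chi(s)$ gives
\[
I_1\le C\int_{\{|s|<\delta\}}\zeta^2|\nabla s|^2+CI_2 .
\]
The function $f=(k-|s|)_+$ is at least $\delta$ on $\{|s|<\delta\}$, and $|\nabla s|=|H|$. By H\"older's inequality and \eqref{sob},
\[
\int_{\{|s|<\delta\}}\zeta^2|\nabla s|^2\le C\eps_0^2\|\zeta f\|^2_{L^{2n/(n-2)}}\le C\eps_0^2(I_1+I_2).
\]
For small $\eps_0$ it follows that $I_1\le CI_2$, and hence $\|\zeta f\|^2_{L^{2n/(n-2)}}\le CI_2$.

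Now let $a_j$ be the measure of $\{|s|<(2+2^{-j})\delta\}\cap\BB_{1+2^{-j}}$. The last inequality gives $a_{j+1}^{(n-2)/n}\le C16^ja_j$. Since $a_0\le\eps_0$, we get $a_j\to0$ if $\eps_0$ is small. So the open set $\{|s|<2\delta\}\cap\BB_1$ is empty, and $\theta$ omits the value $t$ in $\BB_1$.
\end{proof}

\section{Approximation by Jacobi fields}

\subsection{Distance to a smooth solution}
Fix $p>2$ and $\Lambda>0$.

\begin{definition}
A Hamiltonian stationary Lagrangian $L$ immersed in $B_1\times\R^n$ is \emph{almost horizontal} if $\pi:L\to B_1$ is proper and
\[
|\theta|\le1/10,\qquad\|H\|_{L^n}\le\eps_0,\qquad\mu(L)+\int_L|A|^p\le\Lambda .
\]
We then regard $\theta$ as real valued and orient $L$ by $\operatorname{Re}(dz^1\wedge\dots\wedge dz^n)>0$. We also require that the degree $Q$ of $\pi$ be positive, and we write $L(r)=L\cap\pi^{-1}(B_r)$.
\end{definition}

Note that $Q\le C\Lambda$. A \emph{solution} will mean a smooth solution of \eqref{hs}. Put $[u]_r=\|D^2u\|_{C^{3,1/2}(B_r)}$. We only consider solutions with $[u]_r\le c_*$, where $c_*=c_*(n)$ is a small constant. For such $u$, define on $L(r)$
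\[
v=v_u=(Y,\tau)=\big(y-Du(x),\ \theta-\theta_u(x)\big).
\]
Given $c_0\in(0,c_*]$, to be chosen in section 4, let $e(L,r)$ be the infimum of all $E>0$ for which there is a solution $u$ on $B_r$ with
\begin{equation}\label{adm}
[u]_r+\sqrt E\le c_0,\qquad|v_u|\le E\ \text{ on }L(r).
\end{equation}
This is nondecreasing in $r$. The term $\sqrt E$ leaves room for correcting $u$.

For a given $\delta\in(0,1/10]$, the notation $a\lesssim b$ means $a\le\delta^{-C}b$, where $C$ depends only on $n,p,\Lambda$. In particular $C$ is independent of $c_0$. By scaling, the usual elliptic estimates hold with $\lesssim$ when all radii and margins are at least a fixed multiple of $\delta$.

\begin{lemma}\label{cacc}
Let $u$ be a solution on $B_r$, $r\le1$, with $[u]_r\le c_*$. Then $|\Delta v|\le C|\nabla v|$ on $L(r)$, and
\[
\int_{L(r-\delta)}|\nabla v|^2\lesssim\int_{L(r)}|v|^2,\qquad\sup_{L(r-\delta)}|v|\lesssim\int_{L(r)}|v| .
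\]
The bound by $\Lambda$ is not needed here.
\end{lemma}

\begin{proof}
Let $f$ be $\theta_u(x)$ or a component of $Y$, regarded as a function on $B_r\times\R^n$. Let $P_T$ be the projection onto the tangent plane $T$ of $L$. Since $H=J\nabla\tau+JP_TD\theta_u$, we have
\[
\Delta f=\Phi(x,T)+\langle Df,J\nabla\tau\rangle,\qquad\Phi(x,T)=\tr_TD^2f+\langle Df,JP_TD\theta_u\rangle .
\]
If $T$ is the tangent plane $\ker DY$ of $\Gamma_u$ over $x$, then $\Phi(x,T)=\Delta_{\Gamma_u}f=0$. In general the distance from $T$ to this plane is comparable to $|\nabla Y|$. Hence $|\Delta f|\le C|\nabla v|$. As $\Delta\theta=0$, the first assertion follows.

Consequently $\Delta|v|^2\ge|\nabla v|^2-C|v|^2$. Integration against a cutoff function of $x$ gives the first estimate. Moser iteration with \eqref{sob} gives the second.
\end{proof}

\begin{lemma}\label{near}
Let $L_i$ be Hamiltonian stationary Lagrangian and properly immersed in $\BB_8$, with $\|H_i\|_{L^n}\le\eps_0$. Suppose that they converge as varifolds to $Q|\Gamma_u|$, where $Q\ge1$ and $u$ is a solution on $B_8$ with $Du(0)=0$ and $[u]_8\le c_*$. Then, for large $i$, $L_i\cap(B_1\times B_1)$ is proper over $B_1$, satisfies $|\theta|\le1/10$, and has degree $Q$. On this set $v_u\to0$ uniformly and $\nabla v_u\to0$ in $L^2$.
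\end{lemma}

\begin{proof}
By \eqref{lower}, the $L_i$ converge to $\Gamma_u$ locally in Hausdorff distance. So $L_i\cap(B_2\times B_1)$ is proper over $B_2$. Lemma \ref{phase}, rescaled, gives the bound on $\theta$ there. The signed Jacobian of $\pi$ is then a continuous function of the unoriented tangent plane, so its integral converges and the degree is eventually $Q$. Varifold convergence also gives $\int|v_u|^2\to0$. Now apply Lemma \ref{cacc} after a dilation.
\end{proof}

\subsection{Jacobi fields}
In divergence form, \eqref{hs} reads
\[
\mathcal N(u):=\partial_i\big(a^{ij}(D^2u)\,\partial_j\theta_u\big)=0,\qquad a^{ij}=\sqrt{\det g}\,g^{ij}.
\]
Its linearization at a solution $u$ is
\[
\mathcal Lh=\partial_i\big(a^{ij}\partial_j(g^{lm}h_{lm})+b^{ilm}h_{lm}\big),\qquad b^{ilm}=\frac{\partial a^{ij}}{\partial u_{lm}}\,\partial_j\theta_u .
\]
This operator and its formal adjoint are small perturbations of $\Delta^2$. A \emph{Jacobi field} is a solution of $\mathcal Lh=0$. To it we attach the map $\hh=(Dh,\,g^{lm}h_{lm})$, which is the linearized version of $v$. We claim that
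\begin{equation}\label{jac}
|\Delta_g\hh|\le C|D\hh| .
\end{equation}
For the first $n$ components, differentiate $g^{lm}h_{lm}$. For the last one, linearize the identity
\[
\Delta_g\theta_u=g^{ij}\partial_{ij}\theta_u-g^{ij}u_{jl}\,\partial_i\theta_u\,\partial_l\theta_u ,
\]
which follows from $\Delta_g(x,Du)=J\nabla\theta_u$.

We also use the interior analytic estimates for elliptic equations \cite{Fr}, \cite[\S\S6.6--6.7]{Mo}, applied first to $u$ and then to $h$, in the following form. Solutions are real analytic. If $[u]_1\le c_*$ and $h$ is a Jacobi field on $B_1$ with $|h|\le1$, then $Dh$ extends holomorphically, with a bound $C(n)$, to the complex $\varrho(n)$-neighborhood of $B_{1/2}$.

\subsection{Separation of the sheets and superlinear approximation}

\begin{proposition}\label{approx}
There are $\gamma=\gamma(n,p)\in(0,1)$ and $C_1=C_1(n,p,\Lambda)$ with the following property. Let $L$ be almost horizontal, let $0<10\delta\le r\le1$, and suppose that $e(L,r)<E\le\delta^{C_1}$. Then there are a solution $u$ on $B_r$ with $[u]_r\le c_0$ and $|v_u|\le E$, Jacobi fields $h_1,\dots,h_Q$ of $u$ on $B_{r-\delta}$, and a Lipschitz function $\eta:B_{r-\delta}\to[0,1]$ such that the following hold.
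\begin{enumerate}
\item[(i)] Over a neighborhood of $\spt\eta$, the submanifold $L$ consists of $Q$ graphs, on which $\pi$ preserves orientation. Let $v_k=(Y_k,\tau_k)$ be the restriction of $v_u$ to the $k$-th graph, as a function of $x$. Then on $B_{r-\delta}$
\[
\|h_k\|_{C^6}+\|D(\eta v_k)\|_{L^1}\lesssim E,\qquad\|\eta v_k-\hh_k\|_{L^1}\lesssim E^{1+\gamma}.
\]
\item[(ii)] Put $\mathcal D(\rho)=\max_{k,l}\|\hh_k-\hh_l\|_{L^1(B_\rho)}$. For $\delta<\rho\le r-\delta$,
\[
e(L,\rho-\delta)\lesssim\mathcal D(\rho)+E^{1+\gamma},\qquad\mathcal D(\rho)\lesssim e(L,\rho)+E^{1+\gamma}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The conclusions are monotone in $E$, so after decreasing $E$ we may choose $u$ satisfying \eqref{adm}. Put $R_j=r-j\delta/10$. The exponent $\gamma$ will be decreased, and $C_1$ increased, finitely many times.

\step1{Covering the steep part of $L$.}
The function $t=|\nabla y|$ on $L$ satisfies $|\nabla t|\le C|A|$. Fix $c_1=c_1(n)$ so small that, where $t\le2c_1$, the tangent plane is the graph of a small symmetric matrix $B$, with $\theta=\tr\arctan B$, and the signed Jacobian of $\pi$ is at least $1/2$. Since $c_*$ is small, $t>c_1$ implies $|\nabla Y|\ge c_1/2$. Lemma \ref{cacc} gives
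\begin{equation}\label{steep}
\int_{L(R_1)}|\nabla v|^2\lesssim E^2,\qquad\mu\big(L(R_1)\cap\{t>c_1\}\big)\lesssim E^2 .
\end{equation}
Let $Z$ be the compact set of points of $L$ over $\overline B_{R_2}$ where $t\ge2c_1$. Fix exponents $2<q<s<\min(p,n)$, and put $\mathfrak a=|A|\mathbf 1_{\{t>c_1\}}$.

For $z\in Z$ let
\[
M_z=\sup_{\rho\le\delta/10}\rho^{q-n}\int_{\BB_\rho(z)}\mathfrak a^s .
\]
By \eqref{vol}, $\mu(\BB_\rho(z))\lesssim\rho^n(1+|\log\rho|)^n$. Apply \eqref{mono} to $f=\min\{1,(t/c_1-1)_+\}$, with outer radius $\delta/10$ and inner radius tending to $0$. We have $f(z)=1$ and $|\nabla f|+f|H|\le C\mathfrak a$. So \eqref{steep} and H\"older's inequality give
\[
1\lesssim E^2+M_z^{1/s}\int_0^1\rho^{-q/s}(1+|\log\rho|)^n\,d\rho .
\]
The integral converges, and therefore $1\lesssim M_z$. Thus each $z\in Z$ is the center of a ball of radius $\rho\le\delta/10$ with $\rho^{n-q}\lesssim\int_{\BB_\rho(z)}\mathfrak a^s$. By \eqref{steep} and H\"older's inequality, $\int_{L(R_1)}\mathfrak a^s\lesssim E^{2(1-s/p)}$. The Vitali covering lemma now provides a finite cover of $\pi(Z)$ by closed dyadic cubes $I_j$, with centers $x_j$ and sides $\ell_j$, such that
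\begin{equation}\label{content}
\sum_j\ell_j^{n-q}\lesssim E^\gamma .
\end{equation}
We may also assume that
\begin{equation}\label{pack}
\sum_{I_j\subset I}\ell_j^{n-q}\le\ell(I)^{n-q}\qquad\text{for every dyadic cube }I .
\end{equation}
Indeed, if this fails for $I$, replace the cubes contained in $I$ by $I$ itself. This decreases both the sum and the number of cubes, so the process terminates. By \eqref{content}, all $\ell_j\le1$.

\step2{Removing the shadow of the steep part.}
Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,n]$ and to $1$ on $[2n,\infty)$. For $a,x\in B_{R_2}$ let $[a,x]$ be the segment joining them, and put
\[
\eta_a(x)=\min_j\zeta\big(\ell_j^{-1}\dist(x_j,[a,x])\big),\qquad\Omega_a=\{x\in B_{R_2}:[a,x]\cap\pi(Z)=\emptyset\}.
\]
If there are no cubes, put $\eta_a=1$. The set $\Omega_a$ is open, is star-shaped about $a$, and contains the support of $\eta_a$ in $B_{R_2}$. Over $\Omega_a$ the map $\pi$ is a proper, orientation-preserving local diffeomorphism. It is therefore a trivial covering with $Q$ sheets.

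For $x\notin\pi(Z)$ let $G(x)$ be the sum of $|\nabla v|$ over the fibre of $x$, and put $G=0$ on $\pi(Z)$. This function does not depend on $a$. We have $|Dv_k|\le CG$ on every sheet, and $\|G\|_{L^2(B_{R_2})}\lesssim E$ by \eqref{steep}.

The function $x\mapsto\dist(x_j,[a,x])$ is $1$-Lipschitz. For fixed $x$, the set of $a$ for which it is at most $2n\ell_j$ has measure at most $C\ell_j^{n-1}(\ell_j+|x-x_j|)^{1-n}$. Hence, for almost every $x$,
\[
\int_{B_{R_2}}\big(|D\eta_a|+1-\eta_a\big)(x)\,da\le CW(x),\qquad W(x):=\sum_j\frac{\ell_j^{n-2}}{(\ell_j+|x-x_j|)^{n-1}} .
\]
Since $n\ge3$, integrating the products of pairs of terms gives
\[
\int_{\R^n}W^2\le C\sum_j\ell_j^{n-2}\sum_{k:\,\ell_k\le\ell_j}\frac{\ell_k^{n-2}}{(\ell_j+|x_j-x_k|)^{n-2}} .
\]
Let $\rho=2^m\ell_j$ with $m\ge0$. By \eqref{pack}, the sum of $\ell_k^{n-2}$ over the cubes with $\ell_k\le\ell_j$ and $|x_k-x_j|\le\rho$ is at most $C\ell_j^{q-2}\rho^{n-q}$. So the inner sum above is at most $C\sum_m2^{-m(q-2)}$, which is finite because $q>2$. By \eqref{content}, $\|W\|_{L^2}\lesssim E^\gamma$, with a smaller $\gamma$. We can therefore choose $a$ so that $\eta=\eta_a$ satisfies
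\begin{equation}\label{eta}
\int_{B_{R_2}}\big(|D\eta|+1-\eta\big)(E+G)\,dx\lesssim E^{1+\gamma}.
\end{equation}
In particular $\|D(\eta v_k)\|_{L^1}\lesssim E$. The signed Jacobian $\mathfrak j$ of $\pi$ satisfies $1\le2\mathfrak j+3\cdot\mathbf 1_{\{t>c_1\}}$. Hence
\begin{equation}\label{rest}
\int_{L(R_2)}(1-\eta)\,d\mu\le2Q\int_{B_{R_2}}(1-\eta)\,dx+3\mu\big(L(R_2)\cap\{t>c_1\}\big)\lesssim E^\gamma .
\end{equation}

\step3{Construction of the Jacobi fields.}
Fix a sheet and drop the index $k$. On $\Omega_a$ the matrix $DY$ is symmetric and bounded. Subtracting the equations of $\Gamma_u$ from those of the sheet gives
\[
\tau=g^{lm}\partial_lY_m+\mathcal R^0,\qquad\partial_i\big(a^{ij}\partial_j\tau+b^{ilm}\partial_lY_m+\mathcal R^i\big)=0,\qquad|\mathcal R|\le C|DY||Dv| .
\]
Put $(\tilde Y,\tilde\tau)=\eta v$, extended by zero. In the sense of distributions on $B_{R_2}$,
\[
\partial_l\tilde Y_m-\partial_m\tilde Y_l=F_{lm},\qquad\tilde\tau=g^{lm}\partial_l\tilde Y_m+F,\qquad\partial_i\big(a^{ij}\partial_j\tilde\tau+b^{ilm}\partial_l\tilde Y_m\big)=\partial_iF^i+F' .
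\]
Each of $F_{lm},F,F^i,F'$ is bounded by $C(G^2+|D\eta|(E+G))$. By \eqref{eta}, its $L^1$ norm is $\lesssim E^{1+\gamma}$.

The averaged Poincar\'e homotopy operator on a ball has kernel bounded by $C|x-x'|^{1-n}$ \cite{IL}, so it is bounded on $L^1$. It gives a decomposition $\tilde Y=D\tilde h+\xi$ with $\|\tilde h\|_{L^1}\lesssim E$ and $\|\xi\|_{L^1}\lesssim E^{1+\gamma}$. Substituting, we obtain
\[
\mathcal L\tilde h=\sum_{|\alpha|\le3}\partial^\alpha F_\alpha,\qquad\|F_\alpha\|_{L^1}\lesssim E^{1+\gamma}.
\]
The adjoint $\mathcal L^*$ is a small perturbation of $\Delta^2$. So it is an isomorphism from the functions $\varphi\in C^{4,1/2}(\overline B_{R_2})$ with $\varphi=|D\varphi|=0$ on the boundary onto $C^{0,1/2}(\overline B_{R_2})$, and its inverse has norm $\lesssim1$. Define a distribution $h'$ by
\[
\langle h',\mathcal L^*\varphi\rangle=\sum_\alpha(-1)^{|\alpha|}\int F_\alpha\,\partial^\alpha\varphi .
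\]
Then $|\langle h',\psi\rangle|\lesssim E^{1+\gamma}\|\psi\|_{C^1}$ for test functions $\psi$, and $h=\tilde h-h'$ solves $\mathcal Lh=0$. Interior estimates give $\|h\|_{C^6(B_{R_3})}\lesssim E$.

The difference
\[
f=\eta v-\hh=\big(Dh'+\xi,\ g^{lm}(h'_{lm}+\partial_l\xi_m)+F\big)
\]
satisfies $\|Df\|_{L^1(B_{R_3})}\lesssim E$, and $|\int f\psi|\lesssim E^{1+\gamma}\|\psi\|_{C^3}$ for test functions $\psi$ in $B_{R_3}$. Comparing $f$ with its mollification at a scale $\rho\le\delta/10$, we get
\[
\|f\|_{L^1(B_{R_4})}\lesssim\rho E+\rho^{-n-3}E^{1+\gamma}.
\]
The choice $\rho=E^{\gamma/(n+4)}$ proves (i), with a smaller $\gamma$.

\step4{Correction of the solution.}
The difference $v_k-v_l$ does not depend on $u$, so it is at most $2e(L,\rho)$ over $B_\rho$. Together with (i), this gives the second inequality in (ii).

For the first, note that $\mathcal N(u+h_1)$ has norm $\lesssim E^2$ in $C^{1,1/2}(\overline B_{R_4})$. The operator $\mathcal L:C^{5,1/2}\to C^{1,1/2}$ has a right inverse of norm $\lesssim1$. The contraction mapping principle gives a solution $u'$ on $B_{R_4}$ with $\|u'-u-h_1\|_{C^{5,1/2}}\lesssim E^2$. Hence
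\[
[u']_{R_4}\le[u]_r+\tfrac12\sqrt E\le c_0,\qquad|v_{u'}-v_u+\hh_1|\lesssim E^2 .
\]
Split the integral of $|v_{u'}|$ over $L(\rho)$ with the weights $\eta$ and $1-\eta$. By (i), \eqref{eta} and \eqref{rest}, it is $\lesssim\mathcal D(\rho)+E^{1+\gamma}$. Lemma \ref{cacc} then gives
\[
E':=\sup_{L(\rho-\delta)}|v_{u'}|\lesssim\mathcal D(\rho)+E^{1+\gamma}.
\]
If $E'<E/4$, then $u'$ satisfies \eqref{adm} on $B_{\rho-\delta}$ at every level in $(E',E/4)$, so $e(L,\rho-\delta)\le E'$. Otherwise $e(L,\rho-\delta)\le E\le4E'$.
\end{proof}

\section{Unique continuation from a large set}

\subsection{Two linear estimates}
Both estimates are known in substance. See \cite{Ma,LM} for propagation of smallness from sets of dimension greater than $n-1$, and \cite[Chapter VIII]{Ho} for Carleman estimates. We prove the versions that we need. Write $\square_t=[-t,t]^n$.

\begin{lemma}\label{remez}
Let $n-1<d<n$. Let $\nu$ be a probability measure on $\square_1$ with $\nu(B_\rho(x))\le K\rho^d$ for all $x$ and $\rho$.
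\begin{enumerate}
\item Let $f\in L^1(\square_3)$ be continuous, with values in $\R^N$ or in $[0,\infty]$. Suppose that $n-d<\alpha\le1$ and $\int_{\square_2}|f(x+w)-f(x)|\,dx\le M|w|^\alpha$ for $|w|\le1$. Then for $0<\rho\le1/2$,
\[
\int|f|\,d\nu\le C(n,d,K,\alpha)\big(\rho^{d-n}\|f\|_{L^1(\square_3)}+\rho^{d-n+\alpha}M\big).
\]
\item If $f$ is holomorphic and $|f|\le1$ on the complex $\varrho$-neighborhood of $\square_4$, then
\[
\sup_{\square_3}|f|\le\Big(\int|f|\,d\nu\Big)^\kappa,\qquad\kappa=\kappa(n,d,K,\varrho)\in(0,1].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_\rho(x)$ be the mean of $f$ over $B_\rho(x)$. By Fubini's theorem,
\[
\int|f_\rho|\,d\nu\le C\rho^{d-n}\|f\|_{L^1},\qquad\int|f_\rho-f_{\rho/2}|\,d\nu\le C\rho^{d-n+\alpha}M .
\]
Summing the second estimate over the radii $2^{-j}\rho$ proves (1).

For (2), assume $f\not\equiv0$, put $\psi=-\log|f|\ge0$, and fix $\alpha\in(n-d,1)$. Restrict $\psi$ to a line parallel to a coordinate axis that meets $\square_3$ and on which $f\not\equiv0$. Let $m$ be its infimum on $[-3,3]$. In the complex $\varrho$-neighborhood of $[-4,4]$, it is a sum of Green's functions with poles at the zeros of $f$, plus a nonnegative harmonic function. So at most $Cm$ zeros $t_j$ lie in the $\varrho/2$-neighborhood. By Harnack's inequality, on $[-3,3]$ we have $\psi=-\sum_j\log|t-t_j|+\psi_0$ with $\|\psi_0\|_{C^1}\le Cm$. Hence
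\[
\int_{-3}^3\psi\,dt\le Cm,\qquad\int_{-2}^2|\psi(t+w)-\psi(t)|\,dt\le Cm|w|^\alpha\quad(|w|\le1).
\]
Put $M=\inf_{\square_3}\psi$. Applying the first inequality in each variable in turn gives $\int_{\square_3}\psi\le CM$. The second then gives $\int_{\square_2}|\psi(x+w)-\psi(x)|\,dx\le CM|w|^\alpha$. By (1), $\int\psi\,d\nu\le CM$. Jensen's inequality yields $\int|f|\,d\nu\ge e^{-CM}$, which is (2).
\end{proof}

\begin{lemma}\label{carl}
Let $\beta>0$ and $\phi=|x|^{-\beta}$. There are positive constants $c,C,\lambda_0$, depending only on $n$ and $\beta$, with the following property. If $g$ is a smooth metric on $B_r$, $r\le1$, with $\|g-I\|_{C^3}\le c$, then
\[
\lambda\int\big(f^2+|Df|^2\big)e^{2\lambda\phi}\le C\int|\Delta_gf|^2e^{2\lambda\phi}
\]
for all $f\in C_0^\infty(B_r\setminus\{0\})$ and $\lambda\ge\lambda_0$.
\end{lemma}

\begin{proof}
We compute in the metric $g$. With $w=e^{\lambda\phi}f$ we have $e^{\lambda\phi}\Delta f=\mathcal Sw+\mathcal Aw$, where $\mathcal S=\Delta+\lambda^2|\nabla\phi|^2$ and $\mathcal A=-2\lambda\nabla\phi\cdot\nabla-\lambda\Delta\phi$. Integration by parts gives
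\[
2\int\mathcal Sw\,\mathcal Aw=4\lambda\int\nabla^2\phi(\nabla w,\nabla w)+4\lambda^3\int\nabla^2\phi(\nabla\phi,\nabla\phi)w^2-\lambda\int(\Delta^2\phi)w^2 .
\]
Put $\omega=\beta|x|^{-\beta-2}$. For small $c$,
\[
\nabla^2\phi\ge-(1+\beta/4)\,\omega g,\qquad\nabla^2\phi(\nabla\phi,\nabla\phi)\ge(1+3\beta/4)\,\omega|\nabla\phi|^2 .
\]
Add $4\lambda(1+\beta/2)$ times the identity
\[
0=-\int\omega\big(|\nabla w|^2-\lambda^2|\nabla\phi|^2w^2\big)-\int\omega w\,\mathcal Sw+\frac12\int(\Delta\omega)w^2
\]
to the left side of the formula above. We obtain
\[
\beta\lambda\int\omega\big(|\nabla w|^2+\lambda^2|\nabla\phi|^2w^2\big)\le2\int\mathcal Sw\,\mathcal Aw+\int|\mathcal Sw|^2+C\int\big(\lambda^2\omega^2+\lambda|x|^{-\beta-4}\big)w^2 .
\]
The last integral is absorbed for large $\lambda$. The other two terms on the right add up to at most $\int|\mathcal Sw+\mathcal Aw|^2$. The lemma follows.
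\end{proof}

\subsection{A regularity criterion}

\begin{definition}
Let $L_i$ be almost horizontal. A point $x\in B_1$ is a \emph{coincidence point} if the diameter in $\C^n$ of the fibre $L_i\cap\pi^{-1}(x)$ tends to $0$ along those $i$ for which $\pi$ is an orientation-preserving local diffeomorphism at every point of that fibre.
\end{definition}

\begin{theorem}\label{uc}
Given $d\in(n-1,n)$, $K>0$ and $\sigma\in(0,1)$, there is $\eps_1=\eps_1(n,p,\Lambda,d,K,\sigma)>0$ with the following property. Let $L_i$ be almost horizontal of degree $Q$, with $|y|+|\theta|\le\eps_1$ on $L_i$. Suppose that there are radii $r_j$, $j\ge0$, with
\[
r_0=1,\qquad r_j\ge\sigma^j,\qquad r_{j+1}\le r_j/(10n).
\]
Suppose also that there are probability measures $\nu_j$, concentrated on coincidence points in $B_{r_j/(10n)}$, with $\nu_j(B_\rho(x))\le K(\rho/r_j)^d$ for all $x$ and $\rho$. Then there are $r>0$ and a solution $u$ on $B_r$ such that a subsequence of $L_i(r)$ converges as varifolds to $Q|\Gamma_u|$.
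\end{theorem}

\begin{proof}
Put $e(r)=\limsup_ie(L_i,r)$. In this proof the constants may also depend on $d,K,\sigma$.

\step1{Superlinear decay at the scales $r_j$.}
Let $s=r_j/(10n)$ and $\delta=s/2$, and suppose that $e(r_j)<E\le\delta^{C_1}$. For large $i$ apply Proposition \ref{approx} to $L_i$ with $r=r_j$, and put $h=h_k-h_l$ for a pair $k,l$. The function $f=\eta(Y_k-Y_l)-Dh$ satisfies $\|Df\|_{L^1}\lesssim E$ and $\|f\|_{L^1}\lesssim E^{1+\gamma}$. Rescale by $s$ and use Lemma \ref{remez}(1) with $\alpha=1$ and $\rho=E^\gamma$. This gives
\[
\int|f|\,d\nu_j\lesssim E^{1+\gamma(d-n+1)} .
\]
At each coincidence point $\eta|Y_k-Y_l|\to0$ as $i\to\infty$. This function is bounded by $2E$, so its integral against $\nu_j$ tends to $0$. Hence $\int|Dh|\,d\nu_j\lesssim E^{1+\gamma(d-n+1)}$ for large $i$.

Now $Dh$ extends holomorphically, with a bound $\lesssim E$, to a neighborhood of $\square_{4s}$ whose width is a fixed multiple of $s$. By Lemma \ref{remez}(2), $|Dh|\lesssim E^{1+2\gamma_1}$ on $B_{3s}$, where $2\gamma_1=\kappa\gamma(d-n+1)\le\gamma$. Constants are Jacobi fields, so interior estimates give $\mathcal D(2s)\lesssim E^{1+2\gamma_1}$. By Proposition \ref{approx}(ii),
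\begin{equation}\label{drop}
e(r_{j+1})\le\delta^{-C}E^{1+2\gamma_1}.
\end{equation}

Neither $C$ nor $\gamma_1$ depends on $c_0$. Define $\beta>0$ by $\sigma^{-4\beta}=1+\gamma_1$. We now fix $c_0\le c_*$ so small that Lemma \ref{carl} applies to the metric of every solution with $[u]_r\le c_0$.

Put $E_j=\exp(-M(1+\gamma_1)^j)$ with $M\ge2$. At the $j$-th scale we have $\delta\ge\sigma^j/(20n)$. So we can choose $M$ such that $E_j\le\delta^{C_1}$ and $\delta^{-C}E_j^{\gamma_1}<1$ for all $j$. Choose $\eps_1<\min(E_0,c_0^2)$. The solution $u=0$ shows that $e(1)<E_0$. By \eqref{drop} and induction, $e(\sigma^j)\le e(r_j)<E_j$ for all $j$. Therefore
\begin{equation}\label{fast}
e(r)<\exp(-r^{-4\beta})\qquad\text{for }0<r\le1 .
\end{equation}

\step2{$e(r)=0$ for some $r>0$.}
Suppose not. Put $b=\sqrt{1+\gamma}$ and
\[
m_j=b^j,\qquad\rho_j=\sup\{r\le1:e(r)<e^{-m_j}\},\qquad t_j=\rho_j^{-\beta},\qquad w_j=t_{j+1}-t_j\ge0 .
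\]
Then $\rho_j\to0$, so $\sum_jw_j=\infty$. On the other hand, \eqref{fast} gives
\begin{equation}\label{tj}
t_j\le b^{j/4}.
\end{equation}
We claim that for all large $j$,
\begin{equation}\label{claim}
w_j\ge j^{-2}\quad\Longrightarrow\quad w_{j+1}\ge\sqrt b\,w_j .
\end{equation}
The premise holds for arbitrarily large $j$, since $\sum_jw_j$ diverges. So the claim implies $w_j\ge c\,b^{j/2}$ for large $j$, which contradicts \eqref{tj}.

To prove \eqref{claim}, take $\delta=\exp(-\sqrt{m_j})$, $E=e^{-m_j}$ and $r=\rho_j-\delta$. Note that $E^{1+\gamma}=e^{-m_{j+2}}$. For large $j$ we have $E\le\delta^{C_1}$, and by \eqref{tj}, $\delta$ is much smaller than $\rho_{j+2}$. Also by \eqref{tj}, changing a radius in $[\rho_{j+2},\rho_j]$ by at most $5\delta$ changes $\phi=|x|^{-\beta}$ by at most $\sqrt\delta$. In particular, $w_j\ge j^{-2}$ implies $\rho_j-\rho_{j+1}>5\delta$.

For large $i$ apply Proposition \ref{approx} to $L_i$, and let $\hh=\hh_k-\hh_l$. Part (ii) gives $\mathcal D(\rho_{j+2}-2\delta)\lesssim e^{-m_{j+2}}$. By part (i) and interior estimates,
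\[
\|\hh\|_{C^1(B_{\rho_j-2\delta})}\lesssim e^{-m_j},\qquad\|\hh\|_{C^1(B_{\rho_{j+2}-3\delta})}\lesssim e^{-m_{j+2}} .
\]
Let $\zeta$ be a cutoff function supported in $\{\rho_{j+2}-5\delta<|x|<\rho_j-2\delta\}$ and equal to $1$ on $\{\rho_{j+2}-4\delta\le|x|\le\rho_j-3\delta\}$. Apply Lemma \ref{carl} to $\zeta\hh$ with
\[
\lambda=\frac{m_{j+2}-m_j}{w_j+w_{j+1}} ,
\]
which tends to infinity with $j$ by \eqref{tj}. By \eqref{jac}, the terms that do not contain a derivative of $\zeta$ are absorbed. This leaves
\[
\|e^{\lambda\phi}\zeta\hh\|_{L^2}\lesssim e^{\lambda\sqrt\delta}\big(e^{-m_j+\lambda t_j}+e^{-m_{j+2}+\lambda t_{j+2}}\big)=2e^{-m_j+\lambda(t_j+\sqrt\delta)} .
\]
On $B_{\rho_{j+1}+2\delta}$ we have $\phi\ge t_{j+1}-\sqrt\delta$. Moreover $e^{-m_{j+2}}\le e^{-m_j-\lambda w_j}$, which controls both the inner ball and the term $E^{1+\gamma}$. Hence
\[
\mathcal D(\rho_{j+1}+2\delta)+E^{1+\gamma}\lesssim\exp\big(-m_j-\lambda(w_j-2\sqrt\delta)\big).
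\]
By Proposition \ref{approx}(ii), the same bound holds for $e(\rho_{j+1}+\delta)$. This number is at least $e^{-m_{j+1}}$, by the definition of $\rho_{j+1}$. Taking logarithms and dividing by $m_j$, we find
\[
(b^2-1)\,\frac{w_j-2\sqrt\delta}{w_j+w_{j+1}}\le b-1+Cm_j^{-1/2}.
\]
If $w_j\ge j^{-2}$, this gives $w_{j+1}\ge(b-o(1))w_j$, which proves \eqref{claim}.

\step3{Conclusion.}
By Step 2 there are $r>0$ and solutions $u_i$ on $B_r$ with $[u_i]_r\le c_0$ and $\sup_{L_i(r)}|v_{u_i}|\to0$. After adding constants and passing to a subsequence, $u_i$ converges in $C^5$ to a solution $u$. Then $v_u\to0$ uniformly on $L_i(r)$, and $\nabla v_u\to0$ locally in $L^2$ by Lemma \ref{cacc}. So the points of $L_i(r)$ approach $\Gamma_u$ uniformly, and the tangent planes approach those of $\Gamma_u$ in measure. Since $\pi$ has degree $Q$, the varifold limit is $Q|\Gamma_u|$.
\end{proof}

\section{Sequential convergence}

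We first show how to find a point with the scales required by Theorem \ref{uc}.

\begin{lemma}\label{thick}
Let $\nu\ne0$ be a measure on a compact set $F\subset\C^n$ with $\nu(\BB_r(z))\le r^{d_1}$ for all $z$ and $r$, and let $0<d<d_1$. Then there are $z_0\in F$, $\sigma\in(0,1)$, $K>0$, radii $r_j$, and probability measures $\nu_j$ on $F\cap\BB_{r_j/(10n)}(z_0)$ such that
\[
r_{j+1}\le r_j/(10n),\qquad\sigma^{-j}r_j\to\infty,\qquad\nu_j(\BB_\rho(z))\le K(\rho/r_j)^d\quad\text{for all }z,\rho .
\]
\end{lemma}

\begin{proof}
For a half-open dyadic cube $I$ put $\Psi(I)=\nu(I)/\ell(I)^d$. Then $\Psi(I)\le C\ell(I)^{d_1-d}$. So in every dyadic cube of positive measure, $\Psi$ attains a maximum among the dyadic subcubes. Let $I_0$ be such a maximizer, and fix $k$ with $2^k\ge10n$. Given $I_j$, choose a subcube of side $2^{-k}\ell(I_j)$ and measure at least $2^{-2nk}\nu(I_j)$, and let $I_{j+1}$ be a maximizer in it.

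Then $\Psi(I_{j+1})\ge2^{-2nk}\Psi(I_j)$, and hence $\ell(I_j)^{d_1-d}\ge c\,2^{-2nkj}$. Let $z_0$ be the common point of the closures of the $I_j$. Put $r_j=40n^2\ell(I_j)$, and let $\nu_j$ be the normalized restriction of $\nu$ to $I_j$. By maximality, $\nu_j(I)\le(\ell(I)/\ell(I_j))^d$ for every dyadic $I\subset I_j$. The assertions follow.
\end{proof}

We also use Frostman's lemma \cite[Theorem 8.8]{Mat}: if a Borel set has Hausdorff dimension greater than $d_1$, then some compact subset carries a measure $\nu$ as in Lemma \ref{thick}.

\begin{proof}[Proof of Theorem \ref{main}]
By Allard's compactness theorem \cite{Al}, a subsequence converges to an integral varifold $V$, which is Lagrangian and has mean curvature in $L^n$. The identity $\int\operatorname{div}_{L_i}(JDf)\,d\mu_i=0$ passes to the limit, so $V$ is Hamiltonian stationary. We may assume that
\[
|H_i|^n\mu_i\to\mathcal K_H,\qquad(|H_i|^n+|A_i|^p)\mu_i\to\mathcal K
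\]
as measures. Let $S_0$ be the finite set of points with $\mathcal K_H(\{z\})\ge\eps_0^n$. Near every other point, $\|H_i\|_{L^n}\le\eps_0$ for large $i$. There \eqref{lower} holds for $L_i$ and passes to $V$.

Call a point of $\spt V$ \emph{regular} if $V$ is, near that point, an integer multiple of an embedded real analytic Hamiltonian stationary Lagrangian. Let $S$ be the union of $S_0$ and the set of points of $\spt V$ that are not regular. Then $S$ is relatively closed and (1) holds. Steps 1--3 show that $\dim S\le n-1$.

\step1{Tangent cones.}
For $m\in\mathbb N$ let $X_m$ be the closed set of $z\in\spt V$ such that $\BB_{1/m}(z)\subset U$ and
\[
\mathcal K(\BB_r(z))\le m\,r^{n-1}\qquad\text{for all }r\le1/m .
\]
Put $X=\bigcup_mX_m$. This set is disjoint from $S_0$. By the Vitali covering lemma, $\mathcal H^{n-1}(\spt V\setminus X)=0$.

Let $z\in X_m$. Passing to the limit in \eqref{vol}, we see that
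\begin{equation}\label{amono}
r\mapsto r^{-1}\mu_V(\BB_r(z))^{1/n}+C(m)\,r^{1-1/n}\quad\text{is nondecreasing on }(0,1/m).
\end{equation}
So the density $\Theta(z)$ exists, and it is finite and positive. The first variation tends to zero under blow-up at $z$, so all tangent varifolds at $z$ are stationary integral cones.

Call $z\in X$ \emph{flat} if one of these cones is a plane $Q|P|$. Apply \eqref{mono} to $f=|P_T-P_P|^2$ on $L_i$, use H\"older's inequality, and let $i\to\infty$. For almost all small $r<R$ we get
\[
r^{-n}\int_{\BB_r(z)}f\,dV\le R^{-n}\int_{\BB_R(z)}f\,dV+C\int_r^R\rho^{-1/p}\,d\rho .
\]
At a flat point, the left side therefore tends to $0$ as $r\to0$. Every tangent cone then has tangent plane $P$ almost everywhere, so it is supported in $P$ and equals $Q|P|$. Thus the tangent cone at a flat point $z$ is unique, and we denote its plane by $\Pi_z$. In particular, the flat points form a Borel set.

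\step2{The nonflat points of $X$ have dimension at most $n-1$.}
This is the stratification argument of Federer and Almgren. Suppose that the assertion fails. By Frostman's lemma and Lusin's theorem, there are a compact set $F\subset X_m$ of nonflat points, on which $\Theta$ is continuous, and a measure on $F$ as in Lemma \ref{thick} with $d_1>n-1$. Apply that lemma with $d\in(n-1,d_1)$.

Along a subsequence, the dilations of $V$ and $\nu_j$ about $z_0$ by $1/r_j$ converge to a tangent cone $\mathbf C$ and a probability measure $\nu_\infty$. The support of $\nu_\infty$ has dimension at least $d$. By \eqref{amono} and the continuity of $\Theta$ on $F$, the density of $\mathbf C$ at each point of $\spt\nu_\infty$ is at least its density at the vertex. So $\mathbf C$ is invariant under translation by these points, and they span a space of dimension at least $n$. Hence $\mathbf C$ is a plane, which is a contradiction.

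\step3{The flat points of $S$ have dimension at most $n-1$.}
Suppose not, and fix a small $\eps=\eps(n)$. At a flat point $z$, the uniqueness of the tangent cone and \eqref{lower} give a radius $\rho_0>0$ such that
\[
\dist(z'-z,\Pi_z)\le\eps|z'-z|\qquad\text{for all }z'\in\spt V\cap\BB_{\rho_0}(z).
\]
By a countable decomposition and Frostman's lemma, we find a compact set $F$ of flat points of $S$ with the following properties. The density $Q$ and the radius $\rho_0$ are the same at all points of $F$. The diameter of $F$ is less than $\rho_0$, and the planes $\Pi_z$, $z\in F$, are within $\eps$ of each other. Finally, $F$ carries a measure as in Lemma \ref{thick} with $d_1>n-1$.

Apply that lemma with $n-1<d<\min(d_1,n)$. After a translation and a unitary transformation, $z_0=0$ and $\Pi_{z_0}=\R^n$. Then $\pi$ is bi-Lipschitz on $F$, so the measures $\pi_\#\nu_j$ satisfy the same growth bound with a larger $K$. Let $\eps_1$ be given by Theorem \ref{uc} for these $d,K,\sigma$ and $\Lambda=Q|B_1|+1$.

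Since $\sigma^{-j}r_j\to\infty$, there are arbitrarily large $N$ such that $r_{N+j}\ge\sigma^jr_N$ for all $j\ge0$. Dilate by $1/r_N$ for such an $N$. As $N\to\infty$, the dilated $V$ converges to $Q|\R^n|$. As $0\in X$, the limits superior in $i$ of $\int_{\BB_8}|H_i|^n$ and $\int_{\BB_8}|A_i|^p$ after dilation tend to $0$. So Lemma \ref{near} and a diagonal argument allow us to fix $N$ such that, for all large $i$, the dilated $L_i\cap(B_1\times B_1)$ is almost horizontal of degree $Q$ and satisfies $|y|+|\theta|\le\eps_1$.

Let $z=(x,y)$ be a point of the dilated $F$ in $\BB_{1/(10n)}$. We claim that $x$ is a coincidence point. The plane $\Pi_z$ is the gradient graph of a small quadratic polynomial, so the same diagonal argument applies at $z$. It shows that for all small $\rho$, and then all large $i$, the piece $L_i\cap(B_\rho(x)\times B_\rho(y))$ is proper over $B_\rho(x)$ and has degree $Q$. Suppose that $\pi$ is an orientation-preserving local diffeomorphism at every point over $x$ in $L_i\cap(B_1\times B_1)$. Then this fibre has exactly $Q$ points, and $Q$ of them lie in the small piece. So its diameter is at most $2\rho$, which proves the claim.

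Theorem \ref{uc} now applies, with the radii $r_{N+j}/r_N$ and the dilated measures $\pi_\#\nu_{N+j}$. It shows that $z_0$ is regular. Since $z_0\in S\setminus S_0$, this is a contradiction.

\step4{Convergence of the curvature.}
Near a point of $\spt V\setminus S$ we have $V=Q|\Gamma_u|$, and Lemma \ref{near} applies after a unitary motion and a dilation. Let $\zeta$ be a cutoff function of $x$. The integrated Bochner formula and the Gauss equation give
\[
\int_{L_i}\zeta^2|\nabla^2Y|^2\le C\int_{L_i}\Big(\zeta^2|\Delta Y|^2+\big(\zeta^2|A_i|^2+|\nabla\zeta|^2\big)|\nabla Y|^2\Big).
\]
Here $|\Delta Y|\le C|\nabla v|$, which tends to $0$ in $L^2$. The function $|\nabla Y|$ is bounded and tends to $0$ in $L^2$, and $A_i$ is bounded in $L^p$ with $p>2$. So the right side tends to $0$.

We have $\nabla^2Y=D^2Y|_{TL_i}+DY(A_i)$, and the corresponding expression vanishes on $\Gamma_u$. Regarding second fundamental forms as tensors on $\C^n$, we obtain
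\[
|A_i-A_{\Gamma_u}(x)|\le C|\nabla^2Y|+C|\nabla Y|(1+|A_i|),
\]
which tends to $0$ locally in $L^2$. With \eqref{bounds}, this proves (2) on $U\setminus S$. Since $V$ is rectifiable and $\mathcal H^n(S)=0$, we have $\mu_V(S)=0$. By H\"older's inequality and \eqref{bounds}, none of the measures in (2) can then concentrate on $S$. So (2) holds on $U$.

\step5{Smooth convergence in multiplicity one.}
This step is close to the Allard-type theorem of \cite{Di}; we use a blow-up argument as in \cite{Wh}. Let $z\notin S$ have multiplicity one. By \cite[Lemma 3.1 and Proposition 3.2]{CW2} and elliptic regularity, a bound on $|A_i|$ gives uniform local graphical representations with bounds in every $C^k$. So it suffices to bound $|A_i|$ near $z$.

If there is no such bound, point selection gives a subsequence and points $z_i\in L_i$ with $z_i\to z$, such that $s_i=|A_i(z_i)|^{-1}\to0$ and $|A_i|\le2/s_i$ in $\BB_{s_i}(z_i)$. Let $\eps=\eps(n)>0$ be small. Choose $\rho_0$ so that the volume ratios of $V$ at $z$ are less than $1+\eps$ for radii up to $\rho_0$. Let $\rho_i$ be the supremum of $s_i$ and of the radii $\rho\le\rho_0$ at which the volume ratio of $L_i$ at $z_i$ is at least $1+2\eps$. Then $\rho_i\to0$.

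The dilations $(L_i-z_i)/\rho_i$ have volume ratios at most $1+2\eps$ on any fixed ball of radius greater than $1$ about $0$, for large $i$. By Lemma \ref{near}, their phases converge locally uniformly to a constant. The Caccioppoli inequality for $\theta$ then shows that $H\to0$ locally in $L^2$. So a subsequence converges to a stationary integral varifold, whose support contains $0$ by \eqref{lower}. By Allard's regularity theorem \cite{Al}, this varifold is a plane of multiplicity one. Hence $\rho_i=s_i$ for large $i$. The convergence is then smooth near $0$, contradicting $|A|(0)=1$. This proves (3).

\step6{Closed connected submanifolds.}
Consider disjoint unit balls centered on $L_i$. Each of them either has $\|H_i\|_{L^n}>\eps_0$ or, by \eqref{lower}, contains volume at least $c$. So their number is bounded. Since $L_i$ is connected and contains $0$, it lies in a fixed ball.

A subsequence therefore converges in Hausdorff distance to a compact connected set $\Sigma$. By \eqref{lower}, $\spt V\subset\Sigma\subset\spt V\cup S_0$. If $\Sigma$ is not a single point, it has no isolated points, and so $\Sigma=\spt V$.
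\end{proof}

\end{document}
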